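# Ergodic control of multi-class $M/M/N+M$ queues is EXPTIME-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Customers of several classes share one pool of $N$ identical servers. Arrivals are Poisson, service and patience times are exponential, and a preemptive scheduler minimizes the long-run average of a linear holding cost. With one server and no abandonment, the $c\mu$ rule solves this problem. We prove that the other cases are intractable. For every fixed $N\ge1$ with abandonment, and every fixed $N\ge2$ without it, computing the optimal cost to an accuracy given in binary is EXPTIME-complete, and computing an optimal action in a given state is EXPTIME-hard. This holds near any prescribed offered load, including under square-root staffing. Hence no scheduling rule computable in polynomial time is optimal, and this conclusion needs no complexity-theoretic hypothesis. Unless P = NP, the optimal cost has no fully polynomial approximation scheme.

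The proof rests on a second-order expansion of the optimal cost when classes with very short service times are added to a single-class queue. The second-order term is the value of a *disposal problem* with a quadratic cost, and we show that this problem can simulate games of exponential length.

*Keywords:* multi-class Markovian queues, abandonment, ergodic control, index rules, Halfin–Whitt regime, computational complexity.

## 1. Introduction

The basic question of scheduling is which waiting customer to serve next. For one exponential server with linear holding costs, the answer is the $c\mu$ rule [7]. A priority rule remains optimal even when customers return for further service [15].

Most service systems have several servers and impatient customers, and no general exact solution is known with either feature. For the multi-class $M/M/N$ queue, Glazebrook and Niño-Mora [9] bound the suboptimality of the $c\mu$ rule. For one server with abandonment, priority rules are optimal under ordering conditions on the parameters [6, 8]. The general $M/M/N+M$ model has been studied asymptotically. The $c\mu/\theta$ rule is optimal at the fluid scale [4], and in the Halfin–Whitt regime the discounted problem converges to a diffusion control problem [5, 11]. Arapostathis, Biswas and Pang [1] proved the corresponding result for the ergodic cost, and it was later extended to networks [2]. The limiting Hamilton–Jacobi–Bellman equation has one dimension for each class, which has led to numerical methods for high-dimensional problems [3].

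Is this recourse to approximation necessary? A large state space does not settle the matter, since the $M/M/1$ model has the same one. A suitable state-dependent index might still be exactly optimal. We show that no such index can be computed in polynomial time, already for linear costs in the model of [1].

### 1.1. Contributions and comparisons

The closest earlier result is the theorem of Papadimitriou and Tsitsiklis [18] that optimal control of queueing *networks* is EXPTIME-complete. A network can encode a computation in its stations and routes. Here there is one station, every server can serve every class, and each customer is served once. An instance is just a list of four numbers per class. To our knowledge, even NP-hardness was not known for this model.

Recent hardness results concern other models. Moseley, Pruhs, Uetz and Zhou [17] and Hwang [13] prove #P-hardness of the optimal cost for finitely many jobs with discrete processing times on parallel machines. The hardness of computing the policy itself is left open in [17] for that model. Yan and Varma [20] prove NP-hardness for dynamic matching with abandonment.

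Our construction starts from a single-class queue and adds classes with mean service times $\delta w_i$, where $\delta$ is small. We tune their holding costs so that, to first order, they should be served at once unless exactly $N$ customers of the original class are present. In that state, serving and waiting are tied. At order $\delta^2$ the tie is broken by a cost that is essentially $(w\cdot x)^2+a\cdot x$, where $x$ counts the waiting short customers and the vector $a$ is at our disposal. The coefficient of the square vanishes only for the $M/M/1$ queue. In all other cases the scheduler must maintain a solution of a subset-sum equation while customers arrive at random, and this suffices to simulate a game.

Three ingredients come from elsewhere. The expansion uses the perturbed test function method [16]. Encoding equations in the digits of an integer goes back to Karp [14]. The games come from the interactive proofs of Goldwasser, Kalai and Rothblum [10].

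In summary:

- We expand the optimal ergodic cost to second order, with an error bound polynomial in the data.
- We prove that computing the optimal cost is EXPTIME-complete, and that computing an optimal action is EXPTIME-hard.
- We prove that the optimal cost remains NP-hard to compute when the data and the inverse accuracy are polynomially bounded.

### 1.2. Organization

Section 2 describes the model and states the main results. Section 3 introduces the disposal problem and proves the expansion. Section 4 gives an exponential-time algorithm by spatial truncation. Section 5 proves the hardness results.

### 1.3. Notation

For $x\in\mathbb Z_+^d$ we write $|x|=\sum_i x_i$. Inequalities and maxima of vectors are coordinatewise, and $e_i$ is the $i$th unit vector. Indicators are denoted by $\mathbb I$. For a function $g$ on $\mathbb Z_+$, let $\nabla g(n)=g(n)-g(n-1)$, with $\nabla g(0)=0$. We write $\pi(g)$ for the mean of $g$ under $\pi$. Rational inputs are in binary unless stated otherwise.

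## 2. The controlled system

### 2.1. The multi-class Markovian model

An *instance* consists of $N$ servers and $d$ classes. Class $i$ has arrival rate $\lambda_i>0$, service rate $\mu_i>0$, abandonment rate $\gamma_i\ge0$ and holding cost $h_i>0$, all rational. The instance is *stable* if all $\gamma_i>0$ or if $\sum_i\lambda_i/\mu_i<N$.

The state $\xi\in\mathbb Z_+^d$ counts the customers present. An action $\zeta\in\mathbb Z_+^d$ counts those in service, and satisfies $\zeta\le\xi$ and $|\zeta|=|\xi|\wedge N$. The running cost is $r(\xi,\zeta)=h\cdot(\xi-\zeta)$, and the controlled generator is
$$
\mathcal Lg(\xi)=\sum_i\lambda_i\big(g(\xi+e_i)-g(\xi)\big)+\sum_i\big(\mu_i\zeta_i+\gamma_i(\xi_i-\zeta_i)\big)\big(g(\xi-e_i)-g(\xi)\big).
$$
As in [1], admissible policies are nonanticipative, preemptive and work-conserving. A policy is *stationary* if its action is a function of the current state. We write $X_t$ and $Z_t$ for the state and the action. Since $|X_t|-|X_0|$ is dominated by a Poisson process, Dynkin's formula holds for functions of at most exponential growth.

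### 2.2. The ergodic control problem and its complexity

Starting from the empty state, define
$$
\varrho_*=\inf\ \limsup_{T\to\infty}\frac1T\,\mathbb E\int_0^Tr(X_t,Z_t)\,dt,
$$
where the infimum is over admissible policies.

**Theorem 2.1.** *Every stable instance has an optimal stationary policy. Given a stable instance and a rational $\varepsilon>0$, of total input length $n$, one can compute $\varrho_*$ to within $\varepsilon$ in time $2^{n^{O(1)}}$.*

The lower bounds hold for arbitrarily small additions of load to a fixed queue.

**Definition 2.1.** A *base queue* is a stable single-class instance $(N,\lambda,\mu,\gamma)$ with holding cost $1$ and $(N,\gamma)\ne(1,0)$. Fix a base queue and $\varepsilon_0>0$. Let $\mathcal F$ be the family of stable instances obtained by adding classes of total offered load at most $\varepsilon_0$. Their abandonment rates are all positive if $\gamma>0$, and all zero if $\gamma=0$.

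The next three theorems hold for every such family $\mathcal F$.

**Theorem 2.2.** *Let $\mathfrak L$ be a language in EXPTIME. From a word $\omega$ one can compute in polynomial time an instance in $\mathcal F$ and rationals $\varrho^-<\varrho^+$ such that $\varrho_*\le\varrho^-$ if $\omega\in\mathfrak L$, and $\varrho_*\ge\varrho^+$ otherwise.*

**Theorem 2.3.** *Let $\mathfrak L$ be a language in EXPTIME. From a word $\omega$ one can compute in polynomial time an instance in $\mathcal F$, a state $\xi$ and a set $\mathcal I$ of classes with the following property. Every optimal stationary policy serves a customer from $\mathcal I$ in state $\xi$ if $\omega\in\mathfrak L$, and serves none otherwise.*

**Theorem 2.4.** *Unless P = NP, no algorithm computes $\varrho_*$ on $\mathcal F$ to within $\varepsilon$ in time polynomial in $1/\varepsilon$ and the length of the instance written in unary. In particular, there is no fully polynomial approximation scheme.*

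The time hierarchy theorem [12] turns Theorems 2.2 and 2.3 into unconditional bounds.

**Corollary 2.1.** *There is $c>0$ such that any algorithm on $\mathcal F$ that computes $\varrho_*$ to a given accuracy, or the action of an optimal stationary policy in a given state, takes more than $2^{n^c}$ steps on infinitely many inputs, where $n$ is the input length. In particular, no index rule computable in polynomial time from the data and the state is optimal throughout $\mathcal F$.*

**Remark 2.1.** Take $\mu=\gamma=\varepsilon_0=1$ and $\lambda=N-\hat\rho\sqrt N+O(1)$. Then the hard instances obey square-root staffing with any prescribed $\hat\rho$. This is consistent with [1], where the number of classes is fixed as $N\to\infty$. Here $N$ is fixed and the number of classes grows.

## 3. A class of disposal problems

### 3.1. The disposal model

Customers of classes $1,\dots,m$ arrive in independent Poisson streams with rates $\lambda_i$. At time $0$ and at each arrival, a controller may discard any of the customers present. Holding $x\in\mathbb Z_+^m$ costs $c(x)$ per unit time, where $c$ is bounded below, and costs are discounted at rate $\alpha>0$.

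Put $\Lambda=\sum_i\lambda_i$. The value function $U$ is the unique bounded solution of
$$
U(x)=\min_{x'\le x}\frac{c(x')+\sum_i\lambda_iU(x'+e_i)}{\alpha+\Lambda},\tag{3.1}
$$
whose right side is a monotone contraction on bounded functions. Define
$$
\mathcal Bg(x)=\sum_i\lambda_i\big(g(x+e_i)-g(x)\big),\qquad R=c+\mathcal BU-\alpha U.
$$
Three facts follow from (3.1).

- **(D1)** $U$ is nonincreasing and $R\ge0$.
- **(D2)** If $R(x)>0$, then $U(x-e_i)=U(x)$ for some $i$ with $x_i>0$. Hence every $x$ dominates some $x'$ with $U(x')=U(x)$ and $R(x')=0$.
- **(D3)** If $g$ is bounded and nonincreasing and $c+\mathcal Bg-\alpha g\ge0$, then $g\le U$.

For (D2), choose $i$ such that $x-e_i$ dominates a minimizer in (3.1). For (D3), note that $g$ lies below its image under the contraction. Adding a constant to $c$ shifts $U$ by that constant divided by $\alpha$, and leaves $R$ unchanged.

Now give class $i$ a positive integer *weight* $w_i$, and set
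$$
S=w\cdot x,\qquad \Lambda_1=\sum_i\lambda_iw_i,\qquad\Lambda_2=\sum_i\lambda_iw_i^2.
$$
Consider clearing $x$ on $N$ servers with no arrivals. One chooses $z\le x$ with $1\le|z|\le N$, and class $i$ departs at rate $z_i/w_i$. Let $\mathcal E(x)$ be the least expected value of $\int(1-|z|/N)S\,dt$ until the system is empty. The costs that arise from the queue have the form
$$
c(x)=S^2+a\cdot x+\beta\,\mathcal E(x),\tag{3.2}
$$
with $a\in\mathbb R^m$ and $0<\beta<2N$. The last term is zero when $N=1$. In general it is nearly constant on the states that we use.

**Lemma 3.1.** *Suppose all weights lie in $[L,3L]$, and let $\tilde{\mathcal E}=\beta\big(\mathcal E-(N-1)L^2/2\big)$. Then $-N^2L^2\le\tilde{\mathcal E}\le9N^2L^2$. If $|x|\ge N$ and at most $l$ customers in $x$ have weight greater than $L$, then*
$$
0\le\tilde{\mathcal E}(x)\le9N^2L^2\,2^l\,e^{-(|x|-N)/(6N)}.
$$

### 3.2. The base queue

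The base queue has death rates $\psi(n)=\mu(n\wedge N)+\gamma(n-N)^+$ and generator
$$
\mathcal Ag(n)=\lambda\nabla g(n+1)-\psi(n)\nabla g(n).
$$
Its stationary law $\pi$ satisfies $\pi(l)\le Ce^{-(l-n)/C}\pi(n)$ for $l\ge n$. For $g$ of polynomial growth, the equation $g+\mathcal AV=\pi(g)$ therefore has a solution $V=\mathcal Gg$ of polynomial growth, given by $V(0)=0$ and
$$
\nabla V(n)=\frac1{\psi(n)\pi(n)}\sum_{l\ge n}\pi(l)\big(g(l)-\pi(g)\big),\qquad n\ge1.\tag{3.3}
$$
If $g$ is nondecreasing, so is $\mathcal Gg$.

Let $\theta=\mu-\gamma$ and $I(n)=\mathbb I\{n\ge N\}$. Define
$$
V_0=\mathcal G[(n-N)^+],\quad p=1+\theta\nabla V_0,\quad \nu=Ip,\quad V_1=\mathcal G\nu,\quad \hat h=-\mathcal A\nu(N),\quad s=\hat h+\mathcal A\nu.
$$
Thus $\nu(n)$ is the price of borrowing a server in state $n$. If a unit of work costs $\hat h$ per unit time to hold, then $s(n)$ is the net cost rate of postponing it. By construction $s(N)=0$.

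**Lemma 3.2.** *We have $\inf_np(n)>0$, $\hat h>0$ and $\inf_{n\ne N}s(n)>0$.*

Set
$$
\begin{aligned}
\alpha&=\lambda+N\mu, &\kappa&=\tfrac12\big((N-1)\mu+\gamma\big)s(N-1)+\tfrac{\lambda}{2N}s(N+1),\\
\beta&=\lambda s(N+1)/\kappa,\qquad &\kappa_0&=\theta\big(p(N)+\mathcal A(I\nabla V_1)(N)\big).
\end{aligned}
$$
Then $\kappa>0$ and $0<\beta<2N$. From now on, $\alpha$ and $\beta$ have these values.

### 3.3. A second-order expansion

Take a disposal problem with cost (3.2), and let $M\ge2$ bound $m$ and all $\lambda_i$, $w_i$ and $|a_i|$. In the rest of this section, $C$ denotes constants that depend only on the base queue, and $O(t)$ denotes a quantity of absolute value at most $M^Ct$.

Call the base class $0$. Add *short* classes $1,\dots,m$ with arrival rates $\lambda_i$ and
$$
\mu_i=\frac1{\delta w_i},\qquad\gamma_i=\delta^2\,\mathbb I\{\gamma>0\},\qquad\big|h_i-\delta\hat hw_i-\delta^2b_i\big|\le\delta^3,\tag{3.4}
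$$
where $b_i=\kappa(a_i-w_i^2)-\kappa_0\Lambda_1w_i$. Write a state as $(n,x)$ and an action as $(z_0,z)$, with class $0$ first.

**Theorem 3.1.** *There is $C$ such that the following hold for $0<\delta\le M^{-C}$.*

*(a) $\varrho_*=\hat\varrho+O(\delta^3)$, where*
$$
\hat\varrho=\pi\big((n-N)^+\big)+\delta\Lambda_1\pi(\nu)+\delta^2\Big[\theta\Lambda_2\pi(I\nabla\nu)+\theta\Lambda_1^2\pi(I\nabla V_1)+\kappa\alpha\pi(N)\,U(0)\Big].
$$

*(b) Let $|x|\le\Lambda$, and let $(z_0,z)$ be the action of an optimal stationary policy at $(N,x)$. If $z=0$, then $R(x)=O(\delta)$. If $z_i>0$, then $U(x-e_i)-U(x)=O(\delta)$.*

**Remark 3.1.** The constants that come from the base queue are built from series such as (3.3), which converge geometrically. They can be computed to within $2^{-t}$ in time polynomial in $t$. So rational $h_i$ satisfying (3.4) can be found efficiently, as can every term of $\hat\varrho$ except $U(0)$. After increasing $C$, the resulting instance belongs to $\mathcal F$ whenever $\delta$ and the $\lambda_i$ are rational.

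### 3.4. Technical proofs

*Proof of Lemma 3.1.* Suppose $n<N$ customers remain and $k\le n$ are in service. The cost rate is at least $(1-n/N)nL$, and the mean time to the next departure is at least $L/k$. This stage therefore costs at least $(1-n/N)L^2$. Summing over $n$ gives $\mathcal E(x)\ge(N-1)L^2/2$ when $|x|\ge N$. Also $\mathcal E\ge0$ everywhere.

For the upper bounds, use as many servers as possible and give priority to customers of weight greater than $L$. Stage $n<N$ costs at most $9(1-n/N)L^2$, and exactly $(1-n/N)L^2$ if no such customer remains. Let $Y$ count these customers. While $Y>0$, each departure reduces $Y$ with probability at least $1/(3N)$. So each departure multiplies the mean of $2^Y\mathbb I\{Y>0\}$ by at most $1-1/(6N)$. After $|x|-N$ departures, $\mathbb P(Y>0)\le2^le^{-(|x|-N)/(6N)}$. The lemma follows since $\beta<2N$. ∎

*Proof of Lemma 3.2.* Let $D=\nabla V_0\ge0$. We have $\mathcal G\psi(n)=n$, and $\psi-\gamma(n-N)^+$ is nondecreasing. Hence $\gamma D\le1$, and $p=(1-\gamma D)+\mu D$ is bounded away from zero.

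Differencing the equation for $V_0$ gives, for $n\ge1$,
$$
\lambda\big(D(n+1)-D(n)\big)=\psi(n)D(n)-\psi(n-1)D(n-1)-\mathbb I\{n>N\}.
$$
Substitution in $\mathcal A\nu$ yields $\hat h=\mu+(N-1)\mu\,p(N-1)$, and $\mathcal A\nu(n)=\gamma p(n-1)-\mu$ for $n>N$. Therefore
$$
s(n)=\begin{cases}\hat h,&n<N-1,\\ \hat h+\lambda p(N),&n=N-1,\\ (N-1)\mu\,p(N-1)+\gamma\,p(n-1),&n>N.\end{cases}
$$
The last line is bounded away from zero because $(N,\gamma)\ne(1,0)$. ∎

*Proof of Theorem 3.1.*

**Step 1: The generator.** Let $k=|z|$, and let $j=n\wedge N-z_0$ be the number of class-$0$ customers displaced from service. Work conservation gives $0\le j\le k$, with $j=k$ if $n\ge N$. If $n<N$ and $x\ne0$, then $k\ge1$, and $j=0$ exactly when $k=|x|\wedge(N-n)$. Class $0$ departs at rate $\psi(n)-j\theta$. Hence
$$
\mathcal L=\mathcal A+j\theta\nabla+\mathcal B+\delta^{-1}\mathcal D_z+\mathcal K,\qquad \mathcal D_zg(x)=\sum_i\frac{z_i}{w_i}\big(g(x-e_i)-g(x)\big),
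$$
where $\mathcal A$ and $\nabla$ act on $n$, and $\mathcal K$ accounts for abandonment of short customers.

**Step 2: A Lyapunov function.** Choose $t_1>1$ with $\lambda t_1<\sup\psi$, and $t_2\in(0,1)$ with $\lambda t_2<\mu$. For $n\ge1$,
$$
\mathcal At_1^n=(t_1-1)t_1^{n-1}\big(\lambda t_1-\psi(n)\big),\qquad\mathcal A(1-t_2^n)=(1-t_2)t_2^{n-1}\big(\lambda t_2-\psi(n)\big)<0.
$$
For large $A$, the increasing function $F_0(n)=t_1^n+A(1-t_2^n)$ thus satisfies $\mathcal AF_0\le-2\epsilon F_0$ on $n\ge1$, for some $\epsilon>0$. Put
$$
F(n,x)=F_0(n)\Big(1+\frac{\epsilon}{1+\Lambda}\Big)^{|x|}.
$$
Every fixed power of $1+n+|x|$ is $O(F)$.

Away from the empty state, $(\mathcal A+j\theta\nabla)F\le(Ck-2\epsilon)F$; for $n=0$ this uses $k\ge1$. Also $\mathcal BF\le\epsilon F$, $\mathcal KF\le0$ and $\mathcal D_zF\le-M^{-C}kF$. For small $\delta$ we obtain
$$
\mathcal LF\le-M^{-C}(1+k/\delta)F
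$$
away from the empty state, while $\mathcal LF=O(1)$ at that state.

Let $\mathrm{err}=(\delta^3+\delta^2k)F$, and let $\tau$ be the hitting time of the empty state. Under every policy,
$$
\limsup_{T\to\infty}\frac1T\,\mathbb E\int_0^T\mathrm{err}\,dt=O(\delta^3),\qquad\mathbb E_\xi\int_0^\tau\mathrm{err}\,dt=O\big(\delta^3F(\xi)\big).\tag{3.5}
$$
Moreover, $\mathbb EF(X_t)$ is bounded in $t$, and $\mathbb E[F(X_t);t<\tau]\to0$. These two facts control the boundary terms in Dynkin's formula below.

**Step 3: A test function.** Put $S_2=\sum_iw_i^2x_i$ and $q=(S^2+S_2)/2$. Then
$$
\mathcal D_zS=-k,\qquad\mathcal D_zS_2=-w\cdot z,\qquad\mathcal D_zq=-kS,\qquad\mathcal Bq=\Lambda_1S+\Lambda_2.\tag{3.6}
$$
For $x\ne0$, let $\mathcal Z(n,x)$ consist of the $z\le x$ with $|z|=|x|\wedge(N-n)$ if $n<N$, and with $1\le|z|\le N$ if $n>N$. For $n\ne N$, define $H(n,\cdot)$ recursively in $|x|$ by
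$$
H(n,0)=0,\qquad S+\min_{z\in\mathcal Z(n,x)}\mathcal D_zH(n,x)=0.\tag{3.7}
$$
This is the least expected value of $\int S\,dt$ when $x$ is cleared with these actions. In particular $0\le H\le S^2$ and $H(n,e_i)=w_i^2$. By (3.6),
$$
H(N-1,\cdot)=q,\qquad H(N+1,\cdot)=q/N+\mathcal E.
$$
Set $H(N,\cdot)=0$ and
$$
\begin{aligned}
\Psi_0(n,x)&=-\hat hS_2+\theta I(n)\big(q\nabla\nu(n)+\Lambda_1S\,\nabla V_1(n)\big)+s(n)H(n,x),\\
\Psi(n,x)&=\Psi_0(n,x)+\kappa\,\mathbb I\{n=N\}\big(U(x)-U(0)\big),\\
G(n)&=\mathcal B\Psi_0(n,0)+\kappa\alpha\,U(0)\,\mathbb I\{n=N\}.
\end{aligned}
$$
Since $\pi(s)=\hat h$, the mean $\pi(G)$ is the bracket in part (a).

We have $\mathcal A(I\nabla\nu)(N)=\mathcal A\nu(N)-\lambda p(N)=-s(N-1)$. The coefficient of $q$ in $\mathcal A\Psi_0(N,x)$ is therefore $(N\mu-\theta)s(N-1)+\lambda s(N+1)/N=2\kappa$. Consequently,
$$
b\cdot x+(\mathcal A+\mathcal B)\Psi_0(N,x)-\mathcal B\Psi_0(N,0)=b\cdot x+\kappa_0\Lambda_1S+2\kappa q+\kappa\beta\mathcal E=\kappa\,c(x).\tag{3.8}
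$$
Our test function is
$$
\Phi(n,x)=V_0(n)+\delta\big(\nu(n)S+\Lambda_1V_1(n)\big)+\delta^2\big(\Psi(n,x)+\mathcal GG(n)\big).
$$
Here $U=O(1)$, because $c(0)=0$ and $c\ge S^2-MS$. Thus $\Phi=O(F)$.

**Step 4: The residual.** Let $\Pi=(1+n+|x|)^C$. The running cost is
$$
r=(n-N)^++j+\delta\hat h(S-w\cdot z)+\delta^2b\cdot(x-z)+O(\delta^3\Pi),
$$
and $\mathcal K\Phi=O(\delta^3\Pi)$. Collecting powers of $\delta$ with (3.6) gives
$$
r+\mathcal L\Phi-\hat\varrho=R_0+\delta R_1+\delta^2R_2+O\big((\delta^3+\delta^2k)\Pi\big),
$$
where
$$
\begin{aligned}
R_0&=jp(n)-k\nu(n)=jp(n)\,\mathbb I\{n<N\},\\
R_1&=s(n)(S+\mathcal D_zH)+\kappa\,\mathbb I\{n=N\}\,\mathcal D_zU+j\theta\Lambda_1\nabla V_1(n)\,\mathbb I\{n<N\},\\
R_2&=b\cdot x+(\mathcal A+\mathcal B)\Psi-G(n).
\end{aligned}
$$
If $k\ge1$, then $\delta^2R_2=O(\mathrm{err})$. If $n=N$, then $R_2=\kappa R(x)$ by (3.8). The following cases are exhaustive.

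1. If $n=N$, the residual is $\Delta+O(\mathrm{err})$. Here $\Delta=\kappa\delta^2R(x)$ for $z=0$, and $\Delta=\kappa\delta\,\mathcal D_zU(x)$ for $z\ne0$. By (D1), $\Delta\ge0$. By (D2), some action makes it zero.
2. If $n\ne N$ and $x=0$, then $R_0=R_1=R_2=0$.
3. If $n\ne N$, $x\ne0$ and $z\in\mathcal Z(n,x)$, then $R_0=0$ and $R_1\ge0$. A minimizer in (3.7) gives $R_1=0$.
4. If $n<N$ and $j\ge1$, the residual is at least $\inf p-O(\delta\Pi)\ge-O(\delta^3\Pi^3)$.
5. If $n>N$, $x\ne0$ and $z=0$, the residual is at least $\delta s(n)-O(\delta^2\Pi)\ge-O(\delta^3\Pi^2)$.

The last two cases use Lemma 3.2 and the inequality $1-t\ge-t^l$ for $t\ge0$ and $l\ge1$. Put $\Delta=0$ for $n\ne N$. We have shown that, for all states and actions,
$$
r+\mathcal L\Phi-\hat\varrho\ge\Delta-O(\mathrm{err}).\tag{3.9}
$$
Cases 1–3 also give a stationary policy $\hat v$ under which the left side is $O(\mathrm{err})$. Taking time averages and using (3.5) proves (a).

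**Step 5: Optimal actions.** Let $v$ be an optimal stationary policy and $\xi=(N,x)$. Since $|x|\le\Lambda$, we have $F(\xi)=O(1)$. Put $J^v=\mathbb E^v_\xi\int_0^\tau(r-\varrho_*)\,dt$.

We claim that $J^v\le J^{\hat v}$. Divide time into cycles at the returns to the empty state. Under $v$, the integral of $r-\varrho_*$ over a cycle has mean zero. A cycle visits $\xi$ with some probability $p_\xi>0$, since $\xi$ can be reached by arrivals alone. Modify $v$ by switching to $\hat v$ from the first visit to $\xi$ until the cycle ends. The mean becomes $p_\xi(J^{\hat v}-J^v)$. It is nonnegative by the renewal–reward theorem and the definition of $\varrho_*$, which proves the claim.

Under either policy, Dynkin's formula gives
$$
J=\Phi(\xi)-\Phi(0)+\mathbb E_\xi\int_0^\tau(r+\mathcal L\Phi-\varrho_*)\,dt.
$$
By (a), (3.5) and (3.9), it follows that $\mathbb E^v_\xi\int_0^\tau\Delta\,dt=O(\delta^3)$. The first sojourn at $\xi$ has mean at least $M^{-C}$ if $z=0$, and at least $M^{-C}\delta$ otherwise. So $R(x)=O(\delta)$ in the first case, and $\mathcal D_zU(x)=O(\delta)$ in the second. Every term of $\mathcal D_zU$ is nonnegative, which proves (b). ∎

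## 4. Approximation via spatial truncation

*Proof of Theorem 2.1.* Let $\rho=\sum_i\lambda_i/\mu_i$. Choose $M\ge2$ to bound $d$, $N$, $\sum_i\lambda_i$ and all $\mu_i$, $1/\mu_i$, $\gamma_i$, $h_i$. Let it also bound all $1/\gamma_i$, or $1/(N-\rho)$, according to which stability condition holds. We may take $\log M$ polynomial in the input length. In this proof, $C$ denotes absolute constants.

Let $\ell(\xi)=\sum_i\xi_i/\mu_i$. Then $\mathcal L\ell=\rho-D$, where $D=|\zeta|+\sum_i\gamma_i(\xi_i-\zeta_i)/\mu_i$. There is $K_0\le M^C$ such that $D\ge\rho+1/M$ for all actions when $|\xi|\ge K_0$. For a sufficiently small $t=M^{-C}$ and such $\xi$,
$$
\mathcal Le^{t\ell}\le te^{t\ell}\big[(1+tM)\rho-(1-tM)D\big]\le-\frac t{2M}e^{t\ell}.
$$
We may also assume $t\ell\le1$ for $|\xi|<K_0$. Hence the long-run average of $e^{t\ell}$ is at most $M^C$ under every policy.

Truncate the system by rejecting arrivals when $|\xi|=K$. Let $b=1/(2M^2)$ and $A=2M(\rho+1)b^{-K_0}$. At any $\xi\ne0$, the drift of $1-b^{|\xi|}$ is at most $-b^{|\xi|}/(2M)$. So the drift of $\ell+A(1-b^{|\xi|})$ is at most $-1/M$, and the mean time to empty is at most $M(MK+A)$.

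The truncated model is finite and unichain. By [19, Chapter 8], its optimality equation has a solution $(\varrho_K,V_K)$ with $V_K(0)=0$, and $\varrho_K$ is the value of a linear program with at most $(K+1)^{2d}$ variables. The bound on emptying times gives $|V_K|\le M^CK^2A$.

Extend $V_K$ by zero, and extend a minimizing policy $v_K$ arbitrarily. In the original model, $\min_\zeta(r+\mathcal LV_K)=\varrho_K$ when $|\xi|<K$. When $|\xi|\ge K$, every action satisfies $|r+\mathcal LV_K-\varrho_K|\le M^CK^2A|\xi|$. Taking time averages gives
$$
|\varrho_*-\varrho_K|\le M^CK^2A\,e^{-tK/(2M)}.
$$
The same bound holds with the cost of $v_K$ in place of $\varrho_*$. Since $\log A\le M^C$, it suffices to take $K=\lceil(M/\varepsilon)^C\rceil$ for $\varepsilon\le1$. The linear program can then be solved in exponential time.

Finally, take a pointwise limit point $v$ of the policies $v_K$. Their invariant laws have a uniformly bounded exponential moment, so the balance equations and the costs pass to the limit. Thus $v$ is optimal. ∎

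## 5. Hardness

### 5.1. Games of exponential length

We use the following theorem of Goldwasser, Kalai and Rothblum [10]:

*Every language in P has a public-coin interactive proof whose verifier runs in polynomial time and logarithmic space.*

Such a verifier reads its coin tosses and the prover's messages once, bit by bit, and the prover sees every coin already tossed. After a constant number of repetitions, the least rejection probability over all provers is at most $1/4$ on the language and at least $3/4$ off it.

A *game* has a horizon $t_*\ge1$ and maps $\phi:\{0,1\}^\ell\times\{0,1\}^2\to\{0,1\}^\ell$ and $g:\{0,1\}^\ell\to\{0,1\}$. Its *positions* are the pairs $P=(t,\sigma)$ with $0\le t\le t_*$ and $\sigma\in\{0,1\}^\ell$. In each round a fair coin $b$ is tossed, and the player then chooses a bit $u$. The values are
$$
\operatorname{val}(t_*,\sigma)=g(\sigma),\qquad\operatorname{val}(t,\sigma)=\frac12\sum_{b=0}^1\min_{u\in\{0,1\}}\operatorname{val}\big(t+1,\phi(\sigma,b,u)\big).
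$$

**Lemma 5.1.** *Let $\mathfrak L\in\mathrm{EXPTIME}$. From $\omega$ one can compute in polynomial time a game, with $t_*$ in binary and $\phi,g$ given by circuits, and two positions $P^0,P^1$ at time $0$ that differ in exactly one bit, such that*
$$
\operatorname{val}(P^0)=\tfrac12,\qquad\operatorname{val}(P^1)\le\tfrac14\ \text{ if }\omega\in\mathfrak L,\qquad\operatorname{val}(P^1)\ge\tfrac34\ \text{ otherwise}.
$$

*Proof.* Pad each word to length $2^{|\omega|^C}$, so that the padded language is in P, and take the verifier above. Its configurations have length polynomial in $|\omega|$. Its transition map has a circuit computable in polynomial time from $\omega$, and it halts within an exponential number $t_*$ of steps. We may assume that each step uses at most one coin or one bit from the prover, and that halting configurations are absorbing.

Let $g$ indicate rejection. By backward induction, the value of the initial configuration is the least rejection probability. Now add a mode bit and two spare bits. In mode $1$ the game runs the verifier. In mode $0$ it records the first coin and returns it as $g$. ∎

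### 5.2. Playing a game by discarding

We represent play by sets of *tokens*, in such a way that each advance needs one new token. There are two disjoint *registers* of tokens. Each contains:

- two *code tokens* for each bit of a position and each value of that bit;
- two *markers* for each pair $(b,u)$;
- one *coin token* for each $b$.

A position $P=(t,\sigma)$ uses register $t\bmod2$. Its *code* $C(P)$ is the set of code tokens in that register that spell $P$. For distinct positions, $|C(P)\setminus C(P')|\ge2$.

Let $Y(P)$ consist of the eight markers of the register followed by $C(P)$, in a fixed order. Let $K=|Y(P)|$, and let $Y_i(P)$ be the set of its first $i$ tokens. The following sets are *legal*.

- The *start sets* $Y_i(P^1)$, for $0\le i<K$, have height $i-K$.
- The *node sets* $Y(P)$ have height $t(K+1)$.
- The *edge sets* $Y(P,b,u,i)$, for $t<t_*$ and $0\le i<K$, have height $t(K+1)+1+i$. In the register of $P$, such a set contains $C(P)$, the two markers $(b,u)$ and the coin token $b$. In the other register it contains $Y_i(P')$, where $P'=(t+1,\phi(\sigma,b,u))$.

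A legal set determines its type and labels, and legality can be tested in polynomial time. The empty set is legal. We call $P$ the *base* of a node or edge set. We say that an edge set is *writing* $P'$, and that a start set is writing $P^1$.

A start or edge set has one *successor*. It is obtained by increasing $i$ by one, except that for $i=K-1$ it is the node set of the position being written. A node set with $t<t_*$ has the four successors $Y(P,b,u,0)$. Node sets with $t=t_*$ are *terminal*. Every successor of $y$ is one unit higher and has exactly one token outside $y$.

**Lemma 5.2.** *If $y,y'$ are legal and $|y'\setminus y|\le1$, then $y'=y$, or $y'$ is a successor of $y$, or $y'$ is lower than $y$.*

*Proof.* The claim is clear if $y'$ is a start set. Otherwise, let $P''$ be its base. Then $y$ misses at most one token of $C(P'')$. In each register, the code tokens of $y$ belong to a single code. Hence either $P''$ is the base of $y$, or $y$ is writing $P''$ and has $i=K-1$.

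In the second case, the new token is the last code token of $P''$. Since $y$ has no coin token in that register, $y'=Y(P'')$, which is its successor.

Now suppose the bases agree. If $y$ is a node set, then $y'$ is $y$ or an edge set with index $0$. If $y$ is an edge set, then $y'$ is either the lower node set or an edge set. In the latter case it has the same $(b,u)$, because markers come in pairs, and its index is at most $i+1$. ∎

Let $J=K+t_*(K+1)$ be the number of steps from the lowest to the highest height, and put $\eta=1/(4J+2)$. Assign the factor $2J/(2J+1)$ to a step that leaves a node set, and $J/(J+1)$ to any other step. Let $\Gamma(y)$ be the product of the factors from $y$ to a terminal set. It depends only on the height, and $1/3\le\Gamma\le1$.

Let $\operatorname{val}(y)$ be the value of the base if $y$ is a node set, and of the position being written otherwise. Define
$$
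W(y)=1-\Gamma(y)\big(1-\eta\operatorname{val}(y)\big)\in[0,1],\qquad\chi(y)=\begin{cases}\eta\operatorname{val}(y),&y\text{ terminal},\\1,&\text{otherwise}.\end{cases}
$$
Every factor is at most $1-2\eta$. Therefore
$$
W(y')\ge W(y)+\eta/3\qquad\text{if }y'\text{ is lower than }y.\tag{5.1}
$$

Identify sets with their indicator vectors. Extend $W$ to all vectors $y$ of token counts by taking the minimum over legal $y'\le y$. By Lemma 5.2 and (5.1), this does not change $W$ on legal sets. For legal $y$, it makes $W(y+e_i)$ the least value among successors that need token $i$, or $W(y)$ if there are none. The recursion for $\operatorname{val}$ now gives
$$
\chi(y)+J\sum_{\text{tokens }i}\big(W(y+e_i)-W(y)\big)=W(y)\qquad\text{for every legal }y.\tag{5.2}
$$

### 5.3. The optimal value

*Proof of Theorem 2.2.* Build a NAND circuit whose inputs are the token indicators. Its three outputs say that the set is legal, that it is nonterminal, and that it is terminal with value $1$.

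Introduce a Boolean variable for each input and each gate, and a slack variable for each gate. Let $l$ be the number of variables. Each variable has a *true* class and a *false* class of customers. With one further *filler* class, there are $m=2l+1$ classes. The tokens are the true classes of the inputs.

Impose the following equations on $x\in\mathbb Z_+^m$.

- The true and false counts of each variable sum to $1$.
- For each gate, the true counts of its two inputs, its output and its slack satisfy $x_{\rm in}+x_{\rm in'}+2x_{\rm out}+x_{\rm slack}=3$.
- The true count of the output "legal" is $1$.

The gate equation forces the NAND value and determines the slack. Write the system as $\sum_iA_{ji}x_i=t_j$ for $0\le j<j_0$, with $A_{ji}\in\{0,1,2\}$. For an integer $f\ge l+6N$, set
$$
B=2f+2,\qquad L=B^{j_0},\qquad w_i=L+\sum_jA_{ji}B^j,\qquad T=fL+\sum_jt_jB^j.
$$
The filler has weight $L$, and all weights lie in $[L,2L]$.

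If $S=T$, then $|x|\le f$, so the sum $w\cdot x$ has no carries in base $B$. Thus $S=T$ exactly when the equations hold and $|x|=f$. Call such states *valid*. Each legal set $y$ extends to a unique valid state $x(y)$, and there are no other valid states.

Put
$$
\varepsilon_1=\frac1{4(1+Jm)},\qquad\varepsilon_2=\frac{\varepsilon_1\eta}{96}.
$$
Define $a'\ge0$ by placing $\varepsilon_1$ and $\varepsilon_1\eta$ on the true classes of the last two outputs. Then $a'\cdot x(y)=\varepsilon_1\chi(y)$. We use the cost
$$
c(x)=(S-T)^2+a'\cdot x+\tilde{\mathcal E}(x),
$$
which has the form (3.2) up to a computable constant.

Since $\log L=j_0\log(2f+2)$, Lemma 3.1 lets us choose $f$ polynomial in $|\omega|$ so that $0\le\tilde{\mathcal E}\le\varepsilon_2$ on valid states. On invalid states, $c\ge1$. This is immediate if $|x|\ge N$, and if $|x|<N$ it follows from $(S-T)^2\ge9N^2L^2$.

Let each token class arrive at rate $\alpha J$. Let every other class arrive at the rate
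$$
\bar\lambda=2f+2\alpha(J+1)fT^2/\varepsilon_2.
$$
We claim that, for every state $x$ with token part $y$,
$$
\varepsilon_1W(y)\le\alpha U(x)\le\varepsilon_1W(y)+2\varepsilon_2.\tag{5.3}
$$

For the lower bound, apply (D3) to $\varepsilon_1W/\alpha$. On valid states, the expression in (D3) equals $\tilde{\mathcal E}\ge0$ by (5.2). On invalid states it is at least $1-\varepsilon_1(1+Jm)>0$.

For the upper bound, first keep a legal subset of the tokens that attains $W(y)$. Whenever an arriving token permits a move to a successor, move to the best such successor. Discard all other arriving tokens. By (5.2), the resulting process $y_t$ satisfies $\alpha\,\mathbb E\int e^{-\alpha t}\chi(y_t)\,dt=W(y)$, and it makes at most $J$ moves.

Keep customers of the other classes up to the counts in $x(y_t)$, and discard any excess. At the start and after each move, the state is invalid for a mean time of at most $f/\bar\lambda$. During these periods $c\le2T^2$, so they add at most $\varepsilon_2$ to $\alpha U$. The term $\tilde{\mathcal E}$ on valid states adds at most another $\varepsilon_2$. This proves (5.3).

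Let $W_*=1-\Gamma(\varnothing)(1-\eta/2)$, which can be approximated in polynomial time by repeated squaring. Lemma 5.1 and (5.3) give
$$
\alpha U(0)\le\varepsilon_1W_*-6\varepsilon_2\quad\text{if }\omega\in\mathfrak L,\qquad\alpha U(0)\ge\varepsilon_1W_*+8\varepsilon_2\quad\text{otherwise}.
$$
Both $\log M$ and $\log(1/\varepsilon_2)$ are polynomial in $|\omega|$. Choose a rational $\delta$ of polynomial length so that the error in Theorem 3.1(a) is less than $\delta^2\kappa\pi(N)\varepsilon_2$. That theorem and Remark 3.1 provide the instance and the thresholds $\varrho^\pm$. ∎

### 5.4. The optimal action

*Proof of Theorem 2.3.* Use the same disposal problem. Put $y^0=Y(P^0)$, $y^1=Y(P^1)$ and $x^*=x(y^0)\vee x(y^1)$. Then $|x^*|\le2f\le\Lambda$. Let $y^+=y^1$ if $\omega\in\mathfrak L$, and $y^+=y^0$ otherwise. Write $x^+=x(y^+)$.

Since $P^0$ and $P^1$ differ in one bit, the legal subsets of $y^0\cup y^1$ are $y^0$, $y^1$ and the start sets. Each of them other than $y^+$ has $W\ge W(y^+)+\eta/12$.

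Let $\mathcal X$ be the set of states whose token part is contained in $y^0\cup y^1$. It is closed under discarding and under arrivals of non-token classes. Put
$$
U_\infty=\inf_{\mathcal X}U,\qquad\varepsilon_3=\min\{1/(8\Lambda),\ \varepsilon_2/\alpha\}.
$$
We claim that
$$
x\in\mathcal X,\quad U(x)\le U_\infty+\varepsilon_3,\quad R(x)\le\tfrac14\qquad\Longrightarrow\qquad x=x^+.\tag{5.4}
$$
Indeed, at such an $x$ a non-token arrival lowers $U$ by at most $\varepsilon_3$. Also $0\le\alpha U\le2\varepsilon_1$ by (5.3). Hence
$$
c(x)=R(x)+\alpha U(x)-\mathcal BU(x)\le\tfrac14+2\varepsilon_1(1+Jm)+\Lambda\varepsilon_3<1.
$$
So $x=x(y)$ for a legal $y$. By (5.3),
$$
\varepsilon_1W(y)\le\alpha U(x^+)+\alpha\varepsilon_3\le\varepsilon_1W(y^+)+3\varepsilon_2.
$$
This forces $y=y^+$ and proves (5.4).

By (D2) and (5.4), every $x\in\mathcal X$ with $U(x)\le U_\infty+\varepsilon_3$ satisfies $x\ge x^+$ and $U(x)=U(x^+)$. Therefore $U_\infty=U(x^+)=U(x^*)$. Since $x^*\ne x^+$, (5.4) gives $R(x^*)>1/4$. Moreover, $U(x^*-e_i)\le U(x^*)+\varepsilon_3$ is possible only if $x_i^*>x_i^+$.

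Choose $\delta$ so that the errors in Theorem 3.1(b) are less than $\min\{1/4,\varepsilon_3\}$. In state $\xi=(N,x^*)$, every optimal stationary policy then serves at least one short customer. It serves short customers only from classes with $x_i^*>x_i^+$. The set
$$
\mathcal I=\{i:\ x_i(y^0)>x_i(y^1)\}
$$
has the required property. ∎

### 5.5. Polynomially bounded data

*Proof of Theorem 2.4.* We reduce from deciding whether a graph on vertices $1,\dots,n$ has a clique of size $k$, where $3\le k\le n$. This problem is NP-complete [14].

**The disposal problems.** Put
$$
D=2n+2(2n+1)n^2,\qquad D_0=(k+1)D+2,\qquad d_u=D_0+2u+2(2n+1)u^2.
$$
The sum $d_u+d_v$ determines $\{u,v\}$, and distinct sums differ by at least $2$. Let $f\ge k+6N$ be an integer, chosen below, and put $L=(f+2)(D_0+D)$. There are three kinds of classes:

- a filler class of weight $L$;
- a *small* class of weight $L+d$ for every integer *offset* $d\in[D_0,D_0+D]$, called a *vertex* class if $d=d_u$ for some $u$;
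- an *edge* class of weight $2L+d_u+d_v$ for every edge $\{u,v\}$.

Each edge class arrives at rate $\lambda_e=\alpha/(8n^4)$. Write $\Lambda_e$ for their total rate. Each other class arrives at a large rate $\bar\lambda$. Below, $o(1)$ denotes a quantity bounded by a polynomial in $n$ and $f$ divided by $\bar\lambda$.

Fix an integer $t\in[kD_0,k(D_0+D)]$ and let $T=fL+t$. A state is *on target* if $S\in\{T,T+1\}$. If an edge customer is counted as two small customers, then such a state has $k$ small customers and $f-k$ fillers.

Let $c_0=0$ on target, and $c_0=(S-T)(S-T-1)+\tilde{\mathcal E}$ off target. Off target we have $c_0\ge2$ and $|x|\le2fc_0$. With $\varepsilon=\alpha/(\alpha+\Lambda)$, put
$$
c_1=c_0+\varepsilon\,\#\{\text{small customers not in a vertex class}\}-\varepsilon\,\#\{\text{edge customers}\}.
$$
Let $U_0$ and $U_1$ be the values of $c_0$ and $c_1$ from the empty state. Collecting a fixed on-target state without edge customers shows that $U_0\le2fT^2/\bar\lambda=o(1)$. Put $g_0=\varepsilon\lambda_e/\alpha^2$.

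**A clique exists.** Suppose a $k$-clique has $\sum d_u=t$. Follow an optimal policy for $c_0$ until the target is reached. The expected discounted duration of this phase is at most $U_0/2$, and its cost under $c_1$ is at most $U_0+\varepsilon\,o(1)$. If an edge customer is then held, keep the state forever. This event has discounted probability $o(1)$.

Otherwise, pair the $k$ offsets held with those of the clique. If $S=T$, raise by one an offset that is too small. If $S=T+1$, lower by one an offset that is too large. Each change waits for one specified arrival and keeps the state on target. After at most $kD$ changes, the clique is held.

Now wait for a customer whose edge lies in the clique. Exchange it for its two vertex customers, and keep the resulting state forever. Since $\binom k2^2\lambda_e/\alpha\le1/8$, this policy gives
$$
U_1-U_0\le-g_0\Big(\tbinom k2-\tfrac18-o(1)\Big).\tag{5.5}
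$$

**No clique exists.** Take any $t$ and any policy of finite cost, and let $K_0$ be its cost under $c_0$. Let $\sigma$ be the first time it leaves the target after reaching it. The cost incurred before reaching the target is at least $U_0$. After $\sigma$, the state stays off target until the next arrival. Hence
$$
K_0\ge U_0+\frac2{\alpha+\Lambda}\,\mathbb Ee^{-\alpha\sigma}.
$$
An edge customer arriving at time $s$ earns at most $\varepsilon e^{-\alpha s}/\alpha$. Those after the first earn at most $(\varepsilon/\alpha)(\Lambda_e/\alpha)^2\le g_0/8$ in expectation. For the first one there are three cases.

1. It arrives while the state is off target. The expected earnings are at most $\varepsilon\Lambda_eK_0/(2\alpha)$.
2. It arrives on target, and the state then leaves the target. The expected earnings are at most $(\varepsilon/\alpha)\mathbb Ee^{-\alpha\sigma}\le(K_0-U_0)/2$.
3. The state is on target before and after its arrival. While a small non-vertex customer is held, expected earnings accrue at rate at most $\varepsilon\Lambda_e/\alpha\le\varepsilon$, which that customer's cost offsets. Otherwise, keeping the edge $\{u,v\}$ requires discarding total weight within $1$ of $2L+d_u+d_v$. Only the two vertex customers $u$ and $v$ can supply this. At most $\binom k2-1$ edges qualify, so the net expected earnings are at most $g_0\big(\binom k2-1\big)$.

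Adding these bounds, and using $K_0\ge U_0$ and $\varepsilon\Lambda_e\le\alpha$, gives
$$
U_1-U_0\ge-g_0\Big(\tbinom k2-\tfrac78+o(1)\Big).\tag{5.6}
$$

**Choice of parameters.** Take $\bar\lambda$ polynomial in $n$ and $f$, so large that (5.5) and (5.6) are separated by $g_0/2$. Up to a constant, $c_0$ and $c_1$ differ from costs of the form (3.2) only by $\tilde{\mathcal E}$ on the target. By Lemma 3.1, that term is at most $2^k$ times a polynomial in $n$ and $f$ times $e^{-(f-k-N)/(6N)}$. Since $1/g_0$ is polynomial in $n$ and $f$, some $f$ polynomial in $n$ makes its effect on each value less than $g_0/16$.

All the data are now polynomially bounded. Theorem 3.1(a), with $1/\delta$ a sufficiently large polynomial, recovers each value to within another $g_0/16$ from an inverse-polynomial approximation of $\varrho_*$. We may round the $h_i$ to multiples of $\delta^3$, so the instances have polynomial length in unary. Doing this for each of the polynomially many $t$ decides whether there is a clique.

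Finally, $\varrho_*$ is bounded on these instances. A fully polynomial scheme with relative error would therefore give the required additive approximation. ∎

## 6. Conclusion

For preemptive scheduling of a Markovian server pool with linear costs, the $c\mu$ rule marks the limit of exact tractability. A second server or customer abandonment makes the ergodic problem complete for exponential time. An efficient general theory must therefore restrict the parameters or settle for approximate optimality, as the asymptotic theory of [1] does.

The hard instances have many classes and widely separated service rates. Our results do not address a fixed number of classes, approximation to a fixed accuracy, or nonpreemptive policies. The reductions also rely on the integrality of customers, so they give no lower bound for the limiting diffusion control problem.

## References

[1] Arapostathis, A., Biswas, A. and Pang, G. (2015). Ergodic control of multi-class $M/M/N+M$ queues in the Halfin–Whitt regime. *Ann. Appl. Probab.* **25** 3511–3570.

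[2] Arapostathis, A. and Pang, G. (2019). Infinite horizon asymptotic average optimality for large-scale parallel server networks. *Stochastic Process. Appl.* **129** 283–322.

[3] Ata, B. and Kasikaralar, E. (2026). Dynamic scheduling of a parallel-server queueing system: A computational method for high-dimensional problems. arXiv:2605.09799.

[4] Atar, R., Giat, C. and Shimkin, N. (2010). The $c\mu/\theta$ rule for many-server queues with abandonment. *Oper. Res.* **58** 1427–1439.

[5] Atar, R., Mandelbaum, A. and Reiman, M. I. (2004). Scheduling a multi class queue with many exponential servers: Asymptotic optimality in heavy traffic. *Ann. Appl. Probab.* **14** 1084–1134.

[6] Bhulai, S., Blok, H. and Spieksma, F. M. (2022). $K$ competing queues with customer abandonment: Optimality of a generalised $c\mu$-rule by the smoothed rate truncation method. *Ann. Oper. Res.* **317** 387–416.

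[7] Buyukkoc, C., Varaiya, P. and Walrand, J. (1985). The $c\mu$ rule revisited. *Adv. in Appl. Probab.* **17** 237–238.

[8] Down, D. G., Koole, G. and Lewis, M. E. (2011). Dynamic control of a single-server system with abandonments. *Queueing Syst.* **67** 63–90.

[9] Glazebrook, K. D. and Niño-Mora, J. (2001). Parallel scheduling of multiclass $M/M/m$ queues: Approximate and heavy-traffic optimization of achievable performance. *Oper. Res.* **49** 609–623.

[10] Goldwasser, S., Kalai, Y. T. and Rothblum, G. N. (2015). Delegating computation: Interactive proofs for muggles. *J. ACM* **62**(4), Art. 27.

[11] Harrison, J. M. and Zeevi, A. (2004). Dynamic scheduling of a multiclass queue in the Halfin–Whitt heavy traffic regime. *Oper. Res.* **52** 243–257.

[12] Hartmanis, J. and Stearns, R. E. (1965). On the computational complexity of algorithms. *Trans. Amer. Math. Soc.* **117** 285–306.

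[13] Hwang, J. (2026). A QPTAS for stochastic scheduling of Bernoulli jobs. arXiv:2610.11481.

[14] Karp, R. M. (1972). Reducibility among combinatorial problems. In *Complexity of Computer Computations* 85–103. Plenum, New York.

[15] Klimov, G. P. (1974). Time-sharing service systems I. *Theory Probab. Appl.* **19** 532–551.

[16] Kushner, H. J. (1984). *Approximation and Weak Convergence Methods for Random Processes*. MIT Press, Cambridge, MA.

[17] Moseley, B., Pruhs, K., Uetz, M. and Zhou, R. (2026). Minimizing completion times of stochastic jobs on parallel machines is hard. arXiv:2601.17425.

[18] Papadimitriou, C. H. and Tsitsiklis, J. N. (1999). The complexity of optimal queuing network control. *Math. Oper. Res.* **24** 293–305.

[19] Puterman, M. L. (1994). *Markov Decision Processes*. Wiley, New York.

[20] Yan, C. and Varma, S. M. (2026). Impatience makes matching NP-hard. arXiv:2611.20234.
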